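\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sym}{\operatorname{sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Real zeros of Hecke cusp forms of half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all but an arbitrarily small proportion of the Hecke cusp forms of weight $k+1/2$ in Kohnen's plus space, with $K\le k\le 2K$, have $\gg\sqrt k\log k$ zeros on each of the two vertical lines on which they are real. This is the order predicted by the Ghosh--Sarnak model. We also disprove the conjecture that almost all their zeros near the cusp lie on these lines.
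\end{abstract}
\maketitle

\section{Introduction}

\subsection{Results}
Let $k\ge 6$ be an integer. Kohnen's plus space of weight $k+1/2$ consists of the cusp forms on $\Gamma_0(4)$ with an expansion
\[
g(z)=\sum_{\substack{n\ge1\\ (-1)^kn\equiv0,1\ (\mathrm{mod}\ 4)}}a_g(n)e(nz)\qquad(z\in\HH),
\]
where $e(z)=e^{2\pi iz}$. It has an orthonormal basis $\cH_k$ of Hecke eigenforms with real coefficients, unique up to signs. For large $K$, let $\cS_K$ be the union of the $\cH_k$ with $K\le k\le2K$, so that $\#\cS_K\sim K^2/4$.

A form $g\in\cH_k$ takes real values on the lines $\Re z=0$ and $\Re z=1/2$. Its zeros on these lines are called \emph{real}. For $\alpha\in\{0,1/2\}$, define
\[
N_g^\alpha(Y_1,Y_2)=\#\{\text{sign changes of $y\mapsto g(\alpha+iy)$ in $(Y_1,Y_2)$}\}.
\]

Real zeros were introduced by Ghosh \& Sarnak \cite{GS} for Hecke cusp forms of integral weight. Their random model \cite[\S6]{GS} predicts that each line carries about $\sqrt k\log k$ of them. According to the model, most lie below height $\sqrt k$, with about $\sqrt k$ in each dyadic range of heights. The zeros found in \cite{GS}, by Matom\"aki \cite{Ma}, and by Lester, Matom\"aki \& Radziwi\l\l\ \cite{LMR} lie above height $\sqrt{k\log k}$, where single terms dominate the Fourier expansion.

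J\"a\"asaari \cite{J1} took up the problem in half-integral weight, where the same model applies but the coefficients are not multiplicative. The best result so far is his \cite[Theorem 1.2]{J2}: if $\sqrt{K\log K}\le Y\le K^{1-\delta}$, then a positive proportion of the $g\in\cS_K$ have $\gg K/Y$ zeros above height $Y$ on each line. This gives $\gg\sqrt{K/\log K}$ real zeros. He also obtained $\gg(K/\log K)^{1/4}$ real zeros for a proportion $1/2-\eps$ of the forms \cite{J1}. To our knowledge, nothing was known for a larger proportion of the forms, or about zeros at heights below $\sqrt K$.

We reach the predicted order of magnitude, for a proportion of the forms as close to $1$ as we please.

\begin{thm}\label{thm1}
For every $\eta>0$ there is $c>0$ such that, for $K\ge K_0(\eta)$, at least $(1-\eta)\#\cS_K$ forms $g\in\cS_K$ satisfy
\[
N_g^{0}(1,\infty)\ge c\sqrt K\log K,\qquad N_g^{1/2}(1,\infty)\ge c\sqrt K\log K.
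\]
\end{thm}

These zeros occur at the heights where the model places them.

\begin{thm}\label{thm2}
Let $\delta,\eta,\eps>0$, let $\alpha\in\{0,1/2\}$, and let $K\ge K_0(\delta,\eta,\eps)$.
\begin{enumerate}
\item[(i)] There is $c=c(\delta,\eta)>0$ such that, if $K^\delta\le Y\le K^{1/2-\delta}$, then at least $(1-\eta)\#\cS_K$ forms $g\in\cS_K$ satisfy
\[
N_g^\alpha(Y,5Y)\ge c\sqrt K.
\]
\item[(ii)] If $1\le Y\le K^{1/2-\delta}$, then
\[
\frac1{\#\cS_K}\sum_{g\in\cS_K}N_g^\alpha(Y,5Y)\gg_{\delta,\eps}K^{1/2-\eps}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
Part (ii) applies to fixed compact segments. Both theorems are unconditional. We do not prove matching upper bounds, and our constants $c$ depend on $\eta$.
\end{rem}

Our last result concerns the zeros near the cusp. Let $Z_g(Y)$ be the number of zeros of $g$ with $0\le\Re z<1$ and $\Im z\ge Y$, and let $R_g(Y)$ be the number of real zeros among them, both counted with multiplicity. By analogy with a conjecture of Ghosh \& Sarnak, it is conjectured in \cite[abstract and \S1]{J1} that almost all of these zeros are real when $\sqrt{K\log K}\le Y\le K^{1-\delta}$, with half of them on each line. This is false in the plus space.

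\begin{thm}\label{thm3}
Let $\delta,\eta>0$, $K\ge K_0(\delta,\eta)$ and $K^{1/2+\delta}\le Y\le K^{1-\delta}$. At least $(1-\eta)\#\cS_K$ forms $g\in\cS_K$ satisfy
\[
\Bigl|Z_g(Y)-\frac{k}{4\pi Y}\Bigr|\le\eta\frac kY,\qquad R_g(Y)\le\Bigl(\frac12+\eta\Bigr)Z_g(Y).
\]
\end{thm}

\subsection{Methods}
At height $Y<\sqrt K$, the form $g$ is essentially a sum of about $\sqrt K/Y$ consecutive terms with indices of size $K/Y$. We detect its sign changes by comparing the integral of $g$ with that of $|g|$ over short intervals. This classical device of Hardy and Littlewood was applied to Maass forms on geodesics by Ghosh, Reznikov \& Sarnak \cite{GRS}.

To bound the integral of $|g|$ from below, we need the fourth moment of a short sum of coefficients. We must therefore average a product of four different coefficients over the Hecke basis. Waldspurger's formula does not help here, since it loses their signs. We use Kohnen's formula \cite{Ko}, which expresses a product of two coefficients through a hyperbolic Poincar\'e series. Parseval's identity then leads to a sum over pairs of binary quadratic forms. Scalar products of such series were studied by Katok \cite{Ka}, and Bir\'o \cite{Bi} proved a summation formula of this kind for Maass forms of weight $1/2$. We show that, after averaging over $k$, only pairs of nearly proportional forms matter. This gives a power saving (Proposition~\ref{prop:four}).

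These moments alone would give only a positive proportion of the forms. To go further, we note that \emph{every} form has a large mean square of coefficients over $n\le K$. Proposition~\ref{prop:four} also shows that, for almost all forms, the mean square at fundamental discriminants hardly depends on the scale. We can thus carry the lower bound down to the scale $K/Y$ (Proposition~\ref{prop:mass}).

Theorem~\ref{thm3} combines this lower bound with Descartes' rule of signs. The non-real zeros are forced by the gaps in the Fourier expansion.

Section~\ref{sec:back} contains the estimates on Fourier coefficients. We deduce Theorems~\ref{thm1} and~\ref{thm2} in Section~\ref{sec:12}, and Theorem~\ref{thm3} in Section~\ref{sec:3}.

\section{Background}\label{sec:back}

\subsection{Hecke eigenforms in the plus space}
It suffices to treat each parity of $k$ separately. We fix $\sigma\in\{\pm1\}$, and from now on $k$ always satisfies $(-1)^k=\sigma$. Put
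\[
\cN=\{n\ge1:\sigma n\equiv0,1\ (\mathrm{mod}\ 4)\},
\]
and let $\cD$ be the set of $d\ge1$ such that $\sigma d$ is a fundamental discriminant or $1$. The letter $d$ always denotes an element of $\cD$. Every $n\in\cN$ is uniquely of the form $dm^2$.

We write $\chi_D$ for the Kronecker symbol, $\tau$ for the divisor function, and $q(n)$ for the largest integer whose square divides $n$. A comparison of valuations gives
\begin{equation}\label{eq:q}
q(dn)\le4\gcd(d,n)\,q(n),\qquad q(d)\le2.
\end{equation}
The exponent $\eps>0$ is arbitrarily small and may change from line to line.

Let $\Gamma=\mathrm{PSL}_2(\Z)$ and $\mathrm{d}\mu=y^{-2}\dd x\dd y$. The Petersson product is an integral over $\Gamma\backslash\HH$ in weight $2k$, and one sixth of an integral over $\Gamma_0(4)\backslash\HH$ in weight $k+1/2$. For $g\in\cH_k$, define
\[
c_g(n)=a_g(n)\Bigl(\frac{k\,\Gamma(k-1/2)}{(4\pi n)^{k-1/2}}\Bigr)^{1/2}.
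\]
The Shimura correspondence $g\mapsto f$ is a bijection from $\cH_k$ onto the set of normalised Hecke cusp forms of weight $2k$ and level $1$. We have
\[
\langle f,f\rangle=\frac2\pi\,\frac{\Gamma(2k)}{(4\pi)^{2k}}L(1,\sym^2f).
\]
If $\lambda_f(n)$ denotes the normalised Hecke eigenvalues, then \cite[(2) and Theorem 1]{KZ} read
\begin{align}
c_g(dm^2)&=c_g(d)\sum_{\ell\mid m}\mu(\ell)\chi_{\sigma d}(\ell)\ell^{-1/2}\lambda_f(m/\ell),\notag\\
c_g(d)^2&=\frac{2\pi^2k}{k-1/2}\cdot\frac{L(1/2,f\otimes\chi_{\sigma d})}{L(1,\sym^2f)}.\label{eq:KZ}
\end{align}
By Deligne's bound, the first formula gives
\begin{equation}\label{eq:Hecke}
|c_g(dm^2)|\le\tau(m)^2|c_g(d)|.
\end{equation}

For $m,n\in\cN$, Petersson's formula in the plus space \cite[Proposition 4]{Ko}, with the trivial bound for the Kloosterman sums, gives
\[
\sum_{g\in\cH_k}c_g(m)c_g(n)=4k\,\mathbf 1_{m=n}+O\Bigl(k\sum_{\ell\ge1}\bigl|J_{k-1/2}(\pi\sqrt{mn}/\ell)\bigr|\Bigr).
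\]
Since $|J_a(x)|\le(ex/2a)^a$, we get
\begin{equation}\label{eq:Pet}
\sum_{g\in\cH_k}c_g(m)c_g(n)=4k\,\mathbf 1_{m=n}+O(k2^{-k})\qquad(m,n\le k/10).
\end{equation}

We shall use the function
\[
V(a,x)=\frac1{\Gamma(a)}\int_x^\infty e^{-u}u^{a-1}\dd u.
\]
Inserting the factor $e^{(u-x)/4}\ge1$ in the integral, we find
\begin{equation}\label{eq:V}
V(a,x)\le(4/3)^ae^{-x/4}\le e^{-x/30}\qquad(x\ge4a/3).
\end{equation}
Chebyshev's inequality gives $V(a,x)\ge1/2$ for $x\le a/2$ and $a\ge8$.

\begin{lem}\label{lem:Parseval}
If $k$ is large, then every $g\in\cH_k$ satisfies
\[
\sum_{n\le N}c_g(n)^2\ll k+N\quad(N\ge1),\qquad\sum_{n\le k/2}c_g(n)^2\ge3k.
\]
\end{lem}

\begin{proof}
Put $\kappa=k+1/2$ and $g_j(z)=\sum_{n\equiv j\ (\mathrm{mod}\ 2)}a_g(n)e(nz/4)$ for $j=0,1$. The functions $|g_j|$ have period $1$. The transformation law of the plus space (see \cite{KZ}) gives
\[
|g_0(-1/z)+(-1)^jg_1(-1/z)|=\sqrt2\,|z|^\kappa|g_j(z)|.
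\]
Hence $G=y^\kappa(|g_0|^2+|g_1|^2)$ is $\Gamma$-invariant. Moreover
\[
4^{-\kappa}\int_0^1G(x+4iy)\dd x=y^\kappa\sum_na_g(n)^2e^{-4\pi ny}=\int_0^1y^\kappa|g(x+iy)|^2\dd x.
\]
Let $y\to0$. Since long closed horocycles equidistribute and $\langle g,g\rangle=1$, we obtain $\int_{\Gamma\backslash\HH}G\dd\mu=4^\kappa$. Termwise integration gives, for any $v>0$,
\[
\sum_nc_g(n)^2V(k-\tfrac12,\pi nv)=4k\cdot4^{-\kappa}\int_v^\infty\!\!\int_0^1G\dd\mu.
\]
The strip of integration contains $O(1+1/v)$ points of each $\Gamma$-orbit \cite[Lemma 2.10]{Iw}. The choice $v=k/(4\pi N)$ therefore proves the first bound.

For $v=\sqrt3/2$ the strip contains a fundamental domain, so the right-hand side is at least $4k$. As $\sqrt3\pi/4>4/3$, the terms $n>k/2$ contribute $o(1)$ by \eqref{eq:V} and the first bound. This proves the second bound.
\end{proof}

We use two averages. The symbol $\E$ denotes the uniform average over the $g\in\cS_K$ with $(-1)^k=\sigma$, and probabilities refer to this average. For fourth moments we need the weights
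\[
\omega_g=\frac{k-1/2}{16\pi^2k^2}L(1,\sym^2f).
\]
Fix a smooth function $\psi_0\ge0$, supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. For a function $F$ of $g$, put
\[
\E^*F=\frac1K\sum_k\psi_0\Bigl(\frac kK\Bigr)\sum_{g\in\cH_k}\omega_gF(g).
\]
The second part of the next lemma uses the large sieve in the same way as \cite{J1}.

\begin{lem}\label{lem:sieve}
For $F\ge0$ we have $\E\sqrt F\ll\sqrt{\E^*F}$. For $d\le K$ we have $\E^*c_g(d)^4\ll K^\eps$.
\end{lem}

\begin{proof}
The large sieve of Deshouillers \& Iwaniec \cite[Theorem 2]{DI} gives
\begin{equation}\label{eq:DI}
\sum_{k\le3K}\sum_f\frac{1}{L(1,\sym^2f)}\Bigl|\sum_{n\le N}u_n\lambda_f(n)\Bigr|^2\ll N^\eps(K^2+N)\sum_{n\le N}|u_n|^2.
\end{equation}
The case $N=1$ shows that the sum of $\omega_g^{-1}$ over our family is $O(K^3)$. The first assertion follows by the Cauchy--Schwarz inequality.

Next, we have
\[
L(\tfrac12,f\otimes\chi_{\sigma d})=2\sum_n\frac{\lambda_f(n)\chi_{\sigma d}(n)}{\sqrt n}V\Bigl(k,\frac{2\pi n}d\Bigr),
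\]
and the terms $n>K^2$ are negligible by \eqref{eq:V}. In the other terms we write
\[
V(k,x)=\frac1{2\pi i}\int_{\Re s=1/\log K}\frac{\Gamma(k+s)}{\Gamma(k)}x^{-s}\frac{\mathrm ds}s.
\]
For $k\asymp K$, the quotient of gamma factors is $\ll(1+|s|/K)^{-1}$ on this line. The Cauchy--Schwarz inequality and \eqref{eq:DI} then give
\[
\sum_{K/2\le k\le3K}\sum_f\frac{L(1/2,f\otimes\chi_{\sigma d})^2}{L(1,\sym^2f)}\ll K^{2+\eps}.
\]
We conclude with \eqref{eq:KZ}.
\end{proof}

\subsection{Products of four coefficients}
The following estimate is our main tool.

\begin{prop}\label{prop:four}
Let $d,d'\in\cD$ and $n,n'\in\cN$ be at most $K$. Assume that neither $\Delta=dn$ nor $\Delta'=d'n'$ is a square. There is a number $M=M(d,n;d',n')$ such that, for every smooth $\psi$ supported in $[1/2,3]$,
\[
\frac1K\sum_k\psi\Bigl(\frac kK\Bigr)\Bigl(\sum_{g\in\cH_k}\omega_gc_g(d)c_g(n)c_g(d')c_g(n')-M\Bigr)\ll_\eps\|\psi\|_{C^4}\frac{K^\eps q(\Delta)}{(\Delta\Delta')^{1/4}}.
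\]
It has the following properties.
\begin{enumerate}
\item[(a)] We have $M\ll K^\eps$, and $M=0$ unless $\Delta\Delta'$ is a square.
\item[(b)] If $n,n'\in\cD$, then $M=0$ unless $\Delta=\Delta'$.
\item[(c)] If $n\in\cD$, then $M(d,n;d,n)=L(1,\chi_\Delta)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Parseval's identity.}
Let $Q=[a,b,c]$ run over the integral binary quadratic forms of discriminant $\Delta$, and write $Q(z)=az^2+bz+c$. The genus character $\gamma_d(Q)$ is $0$ if $\gcd(a,b,c,d)>1$. Otherwise it is $\chi_{\sigma d}(r)$, for any integer $r$ prime to $d$ that is represented by $Q$. It is $\Gamma$-invariant, and $\gamma_d(-Q)=\sigma\gamma_d(Q)$. Put
\[
\Phi(z)=\sum_Q\gamma_d(Q)\Bigl(\frac{\sqrt\Delta}{Q(z)}\Bigr)^k,
\]
and define $\Phi'$ in the same way from $(d',n')$.

Since $\Delta$ is not a square, we always have $a\ne0$. For $y\ge\sqrt3/2$ we have $|Q(z)|\gg_\Delta|a||z+b/2a|^2$, whence $\sum_Qy^k|Q(z)|^{-k}\ll_{\Delta,k}y^{1-k}$. Thus $\Phi$ is a cusp form of weight $2k$, and the unfolding below converges absolutely.

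Write
\[
B_k=\int_0^\pi(\sin\theta)^{2k-2}\dd\theta=\frac{\sqrt\pi\,\Gamma(k-1/2)}{\Gamma(k)}.
\]
Kohnen \cite[Theorem 3 and Proposition 7]{Ko} proved that
\[
a_g(d)a_g(n)=\pm\frac{2^k\Delta^{(k-1)/2}}{B_k}\cdot\frac{\langle f,\Phi\rangle}{\langle f,f\rangle},
\]
with a sign depending only on $k$. Equivalently,
\[
c_g(d)c_g(n)=\pm\frac{\beta_k}{\Delta^{1/4}}\cdot\frac{\langle f,\Phi\rangle}{\langle f,f\rangle},\qquad\beta_k=\frac{2k\,\Gamma(k)}{(2\pi)^k}.
\]
The duplication formula shows that $\omega_g=\langle f,f\rangle/(4B_k\beta_k^2)$. As the forms $f$ are an orthogonal basis, we obtain
\begin{equation}\label{eq:exact}
\sum_{g\in\cH_k}\omega_gc_g(d)c_g(n)c_g(d')c_g(n')=\frac{\langle\Phi',\Phi\rangle}{4B_k\sqrt R},\qquad R=\sqrt{\Delta\Delta'}.
\end{equation}

By unfolding, $\langle\Phi',\Phi\rangle$ is the sum, over the $\Gamma$-orbits of pairs $(Q,Q')$, of
\begin{equation}\label{eq:orbital}
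\gamma_d(Q)\gamma_{d'}(Q')\int_{\Gamma_{Q,Q'}\backslash\HH}\Bigl(\frac{Ry^2}{Q'(z)\overline{Q(z)}}\Bigr)^k\dd\mu,
\end{equation}
where $\Gamma_{Q,Q'}$ is the common stabiliser. The integer $t=bb'-2ac'-2a'c$ is an invariant of the pair. The resultant of $Q$ and $Q'$ is $(t^2-R^2)/4$, and their roots are irrational. Hence $|t|=R$ exactly when $Q$ and $Q'$ are proportional.

\emph{Step 2: proportional pairs.}
Here $Q'/\sqrt{\Delta'}=\pm Q/\sqrt\Delta$. Move $Q$ to $[0,\sqrt\Delta,0]$ by an element of $\mathrm{SL}_2(\mathbb R)$ and use polar coordinates. The integral in \eqref{eq:orbital} becomes $(\pm1)^kB_k\,l(Q)$, where $l(Q)$ is the translation length of a generator of the stabiliser of $Q$. The contribution of these pairs to \eqref{eq:exact} thus depends on $k$ only through $\sigma$. We call it $M$.

By Dirichlet's class number formula, the sum of $l(Q)$ over the classes of primitive forms of discriminant $\Delta$ is $2\sqrt\Delta L(1,\chi_\Delta)$. The sum over all classes is therefore $\ll\Delta^{1/2+\eps}$. The same holds for $\Delta'$, and $\min(\Delta,\Delta')\le R$. So $M\ll K^\eps$. Proportional pairs exist only if $R$ is an integer, and (a) follows.

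Suppose that $n\in\cD$, and that a prime $p$ divides all the coefficients of $Q$. Then $\Delta/p^2$ is a discriminant. This forces $p\mid d$, since otherwise $\sigma n/p^2$ would be a discriminant. Hence $\gamma_d$ is supported exactly on the primitive forms. Two proportional primitive forms are equal up to sign, which proves (b).

In case (c), the pairs $(Q,Q)$ and $(Q,-Q)$ contribute equally, because $\sigma(-1)^k=1$. The class number formula gives $M=L(1,\chi_\Delta)$.

\emph{Step 3: the other pairs.}
A nontrivial element fixing $Q$ is hyperbolic, and its fixed points are the roots of $Q$. So $\Gamma_{Q,Q'}$ is now trivial. We again move $Q$ to $[0,\sqrt\Delta,0]$. Then $Q'$ becomes $\sqrt{\Delta'}\,[a,b,c]$ with real coefficients satisfying $b=t/R$ and $4ac=b^2-1\ne0$. In polar coordinates, the integral in \eqref{eq:orbital} is
\[
\int_0^\pi(\sin\theta)^{2k-2}\int_0^{e^{i\theta}\infty}\Bigl(az+b+\frac cz\Bigr)^{-k}\frac{\mathrm dz}z\dd\theta.
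\]
By Cauchy's theorem, the inner integral does not depend on $\theta$.

Put $s=|b^2-1|^{1/2}$. If $|b|<1$, we take the ray $z=i|c/a|^{1/2}e^u$. If $|b|>1$, both roots of $az^2+bz+c$ have the sign of $-ab$, so we may take the ray $z=\operatorname{sgn}(ab)|c/a|^{1/2}e^u$. The integral in \eqref{eq:orbital} is therefore $B_k\int_{\mathbb R}w(u)^{-k}\dd u$, where
\[
w(u)=\begin{cases}b+i\operatorname{sgn}(a)\,s\cosh u&\text{if $|b|<1$},\\ b+\operatorname{sgn}(b)\,s\cosh u&\text{if $|b|>1$}.\end{cases}
\]
In both cases $|w|\ge1$ and $|w\pm1|\ge s\cosh u$. One of $|w\pm1|$ is at least $1$, so $|w^2-1|\ge s\cosh u$.

We now sum over $k$, which runs through a class modulo $2$. Multiplying $\sum_k\psi(k/K)w^{-k}$ by $w^2-1$ replaces $\psi(k/K)$ by $\psi((k+2)/K)-\psi(k/K)$. We do this four times, and also use the trivial bound, to get
\[
\frac1K\sum_k\psi\Bigl(\frac kK\Bigr)w(u)^{-k}\ll\frac{\|\psi\|_{C^4}}{(1+Ks\cosh u)^4}.
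\]
Since $t^2-R^2$ is a nonzero integer and $R\le K^2$, we have $s\ge K^{-2}$ and $K^2s^2\ge\bigl||t|-R\bigr|$. The integral of the last bound over $u$ is thus
\begin{equation}\label{eq:kernel}
\ll\|\psi\|_{C^4}\frac{\log K}{(1+||t|-R|)^2}.
\end{equation}

It remains to count the orbits with a given $t$. We use \cite[Proposition 3.4]{ELMV}. It states that the number of embeddings of a nondegenerate integral binary form $[a_1,a_2,a_3]$ into a fixed nondegenerate integral ternary form, modulo the integral special orthogonal group of the latter, is
\[
\ll_\eps q(\gcd(a_1,a_2,a_3))\max_j|a_j|^\eps.
\]
A pair $(Q,Q')$ is an embedding of $[\Delta,2t,\Delta']$ into the form $b^2-4ac$, whose integral special orthogonal group contains $\Gamma$ with finite index. So there are $\ll q(\Delta)(K+|t|)^\eps$ orbits with invariant $t$. Summing \eqref{eq:kernel} over these orbits and over $t$ completes the proof.
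\end{proof}

We next approximate the main term in (c). For $y\ge2$, put
\[
\Pi_y(\Delta)=\prod_{p\le y}\Bigl(1-\frac{\chi_\Delta(p)}p\Bigr)^{-1}.
\]

\begin{lem}\label{lem:L1}
Let $\delta>0$. There is $A=A(\delta)\ge2$ such that the following holds with $y=(\log K)^A$. For each $d_1\le K$, all but $O(K^{\delta/2})$ values $d_2\le K$ satisfy
\[
L(1,\chi_{d_1d_2})=(1+o(1))\Pi_y(d_1d_2),
\]
uniformly as $K\to\infty$. Both $L(1,\chi_{d_1d_2})$ and $\Pi_y(d_1d_2)$ are $O(\log K)$ whenever $d_1\ne d_2$.
\end{lem}

\begin{proof}
Granville \& Soundararajan \cite[Proposition 2.2]{GrS} proved that, if $A$ is large enough, then
\[
L(1,\chi)=(1+o(1))\prod_{p\le y}(1-\chi(p)/p)^{-1}
\]
for all but $O(K^{\delta/2})$ primitive characters $\chi$ of conductor at most $K^2$. For fixed $d_1$, the primitive character inducing $\chi_{d_1d_2}$ determines $d_2$. The Euler factors at the primes $p>y$ dividing $d_1d_2$ contribute $1+O((\log K)/y)$. This proves the first assertion, and the second is classical.
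\end{proof}

\subsection{Mean squares at fundamental discriminants}
For an interval $I$, let $A_g(I)$ be the average of $c_g(d)^2$ over $d\in\cD\cap I$.

\begin{prop}\label{prop:mass}
Let $\delta,\eta>0$ and $0<\theta\le1$. There is $c=c(\eta)>0$ with the following property. If $K\ge K_0(\delta,\eta,\theta)$ and $I=(U,(1+\theta)U]$ with $K^\delta\le U\le K/2$, then $A_g(I)\ge c$ with probability at least $1-\eta$.
\end{prop}

\begin{proof}
We first treat the interval $I_0=(0,K]$. To pass from all indices to fundamental ones, we cut off the square parts at a bounded level, as in Lau, Royer \& Wu \cite[\S4.1]{LRW}. By Lemma~\ref{lem:Parseval} and \eqref{eq:Hecke},
\[
3K\le\sum_{n\le K}c_g(n)^2\le\sum_{m\ge1}\tau(m)^4\sum_{d\le K/m^2}c_g(d)^2.
\]
For $m_0\ge4$, the terms $m>m_0$ have expectation $O(K/\sqrt{m_0})$ by \eqref{eq:Pet}. If $m_0=m_0(\eta)$ is large, they contribute at most $K$ with probability at least $1-\eta/2$. In that case
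\begin{equation}\label{eq:I0}
A_g(I_0)\ge2c,\qquad c=\Bigl(\sum_{m\le m_0}\tau(m)^4\Bigr)^{-1}.
\end{equation}

We claim that, for any $I_1,I_2\in\{I,I_0\}$,
\begin{equation}\label{eq:stable}
\E^*\bigl(A_g(I_1)A_g(I_2)\bigr)=\frac{C_0}K\sum_k\psi_0\Bigl(\frac kK\Bigr)+o(1),
\end{equation}
where $C_0$ is an absolute constant. The left-hand side is the average of $\E^*(c_g(d_1)^2c_g(d_2)^2)$ over $d_1\in I_1$ and $d_2\in I_2$. The terms $d_1=d_2$ contribute $O(K^{\eps-\delta})$ by Lemma~\ref{lem:sieve}.

To the other terms we apply Proposition~\ref{prop:four}(c). By \eqref{eq:q}, the error is $O(K^\eps\gcd(d_1,d_2)/\sqrt{d_1d_2})$, which is $O(K^{\eps-\delta})$ on average. In view of Lemma~\ref{lem:L1}, it remains to show that the average of $\Pi_y(d_1d_2)$ is $C_0+o(1)$.

Expand the product and put $N=K^{\delta/4}$. By Rankin's trick, the terms beyond $N$ contribute $\ll N^{-1/\log y}(\log y)^3=o(1)$. Hence
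\[
\Pi_y(d_1d_2)=\sum_{\substack{n\le N\\ p\mid n\Rightarrow p\le y}}\frac{\chi_{\sigma d_1}(n)\chi_{\sigma d_2}(n)}n+o(1).
\]
Let $\rho(n)=\prod_{p\mid n}(1+1/p)^{-1}$ if $n$ is a square, and $\rho(n)=0$ otherwise. The usual sieve for squarefree numbers gives
\[
\sum_{d\le x}\chi_{\sigma d}(n)=\frac3{\pi^2}\rho(n)x+O(n\sqrt x).
\]
So the average of $\chi_{\sigma d}(n)$ over $I$ or over $I_0$ is $\rho(n)+O(nK^{-\delta/2})$. This proves \eqref{eq:stable}, with $C_0=\sum_n\rho(n)^2/n$.

From \eqref{eq:stable} we get $\E^*(A_g(I)-A_g(I_0))^2=o(1)$. Lemma~\ref{lem:sieve} then gives $\E|A_g(I)-A_g(I_0)|=o(1)$, and the proposition follows from \eqref{eq:I0}.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:12}

Fix $\alpha\in\{0,1/2\}$ and let $1\le Y\le K^{1/2-\delta}$. Implied constants may now depend on $\delta$. Put
\[
X=\frac K{10\pi Y},\qquad H=\frac X{\sqrt K},\qquad\nu=\frac k2-\frac14.
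\]
Then $3X\le K/10$, $H\gg K^\delta$ and $H^2<X$. Define
\[
W_k(u)=e^{-\nu\xi(u)},\qquad\xi(u)=u-1-\log u,
\]
and, for $X\le x\le2X$,
\begin{align*}
S(x)&=\frac1{\sqrt H}\sum_nc_g(n)e(\alpha n)W_k\Bigl(\frac nx\Bigr),\\
T(x)&=\frac1{\sqrt H}\sum_{x\le d\le x+H}c_g(d)e(\alpha d).
\end{align*}
Both functions are real.

The Fourier expansion shows that $S(x)$ is a positive multiple of $g(\alpha+iy)$ with $y=\nu/(2\pi x)$. This height lies in $(Y,5Y)$ when $K\le k\le2K$. Hence $N_g^\alpha(Y,5Y)$ is at least the number of sign changes of $S$. The function $T$ will serve as a test function.

We have $\xi(u)\gg\min((u-1)^2,|u-1|)$. Therefore, for an absolute constant $c_0>0$,
\begin{equation}\label{eq:W}
W_k(n/x)\ll\exp(-c_0|n-x|/H).
\end{equation}
Put $H_1=H\log^2K$. By \eqref{eq:W} and Lemma~\ref{lem:Parseval}, the terms with $|n-x|>H_1/2$ contribute $O(K^{-20})$ to $S(x)$. All the other terms have $n\le3X$, so \eqref{eq:Pet} applies to them.

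\subsection{Moments of order \(1\), \(2\) and \(4\)}
The norms $\|\cdot\|_p$ and the scalar product $(\cdot,\cdot)$ refer to the probability measure $\mathrm dx/X$ on $[X,2X]$. Given $1\le L\le\sqrt K$, we divide $[X,2X]$ into $P=\lceil\sqrt K/L\rceil$ intervals $J$ of equal length, and we put
\[
\Sigma_L=\frac1X\sum_J\Bigl|\int_JS(x)\dd x\Bigr|.
\]

\begin{lem}\label{lem:upper}
We have
\[
\E\,\Sigma_L\ll L^{-1/2},\qquad\E\|S\|_2^2\ll1,\qquad\E\|T\|_4^2\ll1+K^\eps Y^{-1/2}.
\]
\end{lem}

\begin{proof}
The second bound follows from \eqref{eq:Pet} and \eqref{eq:W}.

For the first, put $u_n=\int_JW_k(n/x)\dd x$. By \eqref{eq:W} we have $u_n\ll H$ and $\sum_nu_n\ll H|J|\le LH^2$. So \eqref{eq:Pet} gives $\E|\int_JS|^2\ll LH^2$, whence $\E\,\Sigma_L\ll PH\sqrt L/X\ll L^{-1/2}$.

For the third, Lemma~\ref{lem:sieve} reduces us to proving that, for each $x$,
\begin{equation}\label{eq:T4}
\E^*T(x)^4\ll1+K^\eps H^2/X,
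\end{equation}
since $H^2/X\le1/Y$. In the rest of the proof, all the $d_j$ lie in $[x,x+H]$. We have
\[
H^2T(x)^4\le2\Bigl(\sum_{d_1}c_g(d_1)^2\Bigr)^2+2\Bigl(\sum_{d_1\ne d_2}e(\alpha(d_1+d_2))c_g(d_1)c_g(d_2)\Bigr)^2.
\]
Expand the squares and apply $\E^*$. The terms $c_g(d_1)^4$ contribute $O(HK^\eps)$ by Lemma~\ref{lem:sieve}. Every other term has the shape $\pm c_g(d_1)c_g(d_2)c_g(d_3)c_g(d_4)$ with $d_1\ne d_2$ and $d_3\ne d_4$, so Proposition~\ref{prop:four} applies. By \eqref{eq:q}, the error terms add up to
\[
\ll\frac{K^\eps H^2}X\sum_{d_1}\sum_{0<|h|\le H}\gcd(d_1,h)\ll\frac{K^\eps H^4}X.
\]

By property (b), a main term occurs only if $d_1d_2=d_3d_4$. In that case $d_1$ divides $(d_3-d_1)(d_4-d_1)$. This product has absolute value at most $H^2<d_1$, so it vanishes and $\{d_1,d_2\}=\{d_3,d_4\}$. We may order the last two factors so that $d_3=d_1$. By (c), the main terms add up to
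\[
\ll\sum_{d_1\ne d_2}L(1,\chi_{d_1d_2}).
\]

The exceptional pairs of Lemma~\ref{lem:L1} contribute $\ll HK^{\delta/2}\log K\ll H^2$ to this sum. For the other pairs, Mertens' theorem gives
\[
L(1,\chi_{d_1d_2})\ll\prod_{2<p\le\sqrt{\log K}}\Bigl(1+\frac1p\Bigl(\frac{d_1d_2}p\Bigr)\Bigr).
\]
As a function of an arbitrary integer $d_2$, this product is positive and periodic, with period at most $H$ and mean value $1$. Its sum over $[x,x+H]$ is therefore $O(H)$. Hence the main terms contribute $O(H^2)$, and \eqref{eq:T4} follows.
\end{proof}

\begin{lem}\label{lem:lower}
We have $\E(S,T)\gg1$. Moreover, for every $\eta>0$ there is $c_1=c_1(\eta)>0$ such that, if $Y\ge K^\delta$ and $K$ is large, then $(S,T)\ge c_1$ with probability at least $1-\eta$.
\end{lem}

\begin{proof}
Put
\[
b_k(d,n)=\frac1H\int_{[X,2X]\cap[d-H,d]}W_k\Bigl(\frac nx\Bigr)\dd x.
\]
Let $\cP$ be the set of pairs $(d,n)\in\cD\times\cN$ with $X\le d\le2X+H$ and $0<|n-d|\le H_1$. For these pairs $1/2<n/d<2$, so $dn$ is not a square. We have
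\[
(S,T)=D_g+O_g+O(K^{-10}),
\]
where
\begin{align*}
D_g&=\frac1X\sum_db_k(d,d)c_g(d)^2,\\
O_g&=\frac1X\sum_{(d,n)\in\cP}e(\alpha(d+n))b_k(d,n)c_g(d)c_g(n).
\end{align*}

If $X\le x\le d\le x+H$ and $k\le2K$, then $\nu\xi(d/x)\le KH^2/(2X^2)=1/2$. So $b_k(d,d)\ge1/2$ for $3X/2<d\le2X$, and
\begin{equation}\label{eq:D}
D_g\gg A_g((3X/2,2X]).
\end{equation}
By \eqref{eq:Pet} we get $\E D_g\gg1$ and $\E O_g=o(1)$, which proves the first assertion.

For the second, we shall show that
\begin{equation}\label{eq:O}
\E^*O_g^2\ll K^\eps H^2/X.
\end{equation}
When $Y\ge K^\delta$, this gives $\E|O_g|=o(1)$ by Lemma~\ref{lem:sieve}. The assertion then follows from \eqref{eq:D} and Proposition~\ref{prop:mass}.

Regard $W_k(u)$ as a function of $v=k/K\in[1/2,3]$. Its $j$-th derivative is $(-K\xi(u)/2)^jW_k(u)$, which is $O_j(1)$ uniformly in $u$. We may therefore apply Proposition~\ref{prop:four} with the weight $\psi_0(k/K)b_k(d,n)b_k(d',n')$. By (a), we obtain
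\[
\E^*O_g^2\ll\frac{K^\eps}{X^2}\Bigl(\mathcal Q+\frac{\#\cP}X\sum_{(d,n)\in\cP}q(dn)\Bigr),
\]
where $\mathcal Q$ counts the pairs of elements $(d,n),(d',n')$ of $\cP$ for which $dnd'n'$ is a square.

We have $\#\cP\ll XH_1$. By \eqref{eq:q} and the bound $\sum_{n\le3X}q(n)\ll X\log X$,
\[
\sum_{(d,n)\in\cP}q(dn)\ll\sum_{n\le3X}q(n)\sum_{0<|h|\le H_1}\gcd(n,h)\ll K^\eps XH.
\]

To bound $\mathcal Q$, fix $(d',n')$ and $h=n-d$. Let $r>1$ be the squarefree part of $d'n'$. Then $dn=rm^2$ for some integer $m\ge1$, and
\[
(d+n)^2-r(2m)^2=h^2.
\]
The number $d+n+2m\sqrt r$ lies in $[1,K]$ and generates an ideal of norm $h^2$ in $\mathbb Q(\sqrt r)$. There are at most $\tau(h^2)$ such ideals, and each has $O(\log K)$ generators in $[1,K]$. Hence $\mathcal Q\ll K^\eps XH^2$. This proves \eqref{eq:O}.
\end{proof}

\subsection{Counting the sign changes}
Let $P_g$ be the number of intervals $J$ in whose interior $S$ changes sign, so that $N_g^\alpha(Y,5Y)\ge P_g$. On each of the other intervals we have $\int_J|S|=|\int_JS|$. The Cauchy--Schwarz inequality gives
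\[
\|S\|_1\le\Sigma_L+\|S\|_2\sqrt{P_g/P}.
\]
For any $\Lambda>0$ we have $|T|\le\Lambda+T^2/\Lambda$. Consequently
\begin{equation}\label{eq:detect}
(S,T)\le\Lambda\Sigma_L+\Lambda\|S\|_2\sqrt{P_g/P}+\Lambda^{-1}\|S\|_2\|T\|_4^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Assume first that $Y\ge K^\delta$. We apply Lemmas~\ref{lem:upper} and~\ref{lem:lower} with Markov's inequality. They provide $c_1\in(0,1]$ and $C\ge1$, depending on $\delta$ and $\eta$ but not on $L$, such that
\[
(S,T)\ge c_1,\qquad\Sigma_L\le C/\sqrt L,\qquad\|S\|_2\le C,\qquad\|T\|_4^2\le C
\]
hold together with probability at least $1-\eta$. Choose
\[
\Lambda=3C^2/c_1,\qquad L=(3\Lambda C/c_1)^2.
\]
The first and third terms on the right of \eqref{eq:detect} are then at most $c_1/3$. So the second is at least $c_1/3$, which gives $P_g\ge P/L\ge\sqrt K/L^2$. This proves (i).

For (ii), we average \eqref{eq:detect} over $g$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:upper} bound the first two terms. For the third we also need $\E\|T\|_4^4\ll K^\eps$. This follows from \eqref{eq:T4} and the bound $L(1,\sym^2f)\gg k^{-\eps}$ of Hoffstein \& Lockhart \cite{HL}, which gives $\omega_g\gg K^{-1-\eps}$. By Lemma~\ref{lem:lower} we obtain, for any fixed small $\eps>0$,
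\[
1\ll\Lambda L^{-1/2}+\Lambda(\E P_g/P)^{1/2}+\Lambda^{-1}K^\eps.
\]
The choice $\Lambda=K^{2\eps}$, $L=K^{6\eps}$ yields $\E P_g\gg PK^{-4\eps}\ge K^{1/2-10\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Consider the heights $Y_j=5^jK^{1/8}$ with $j\ge0$ and $Y_j\le K^{3/8}$. There are $\gg\log K$ of them, and the intervals $(Y_j,5Y_j)$ are disjoint. Apply Theorem~\ref{thm2}(i) to each, with $\delta=1/8$ and with $\eta/4$ in place of $\eta$.

For a given $\alpha$, Markov's inequality shows that at most a proportion $\eta/2$ of the forms are exceptional for more than half of the $j$. Every other form has $N_g^\alpha(1,\infty)\gg_\eta\sqrt K\log K$. Taking both values of $\alpha$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:3}

We first count the zeros above a height at which one term dominates. The notation $\nu$, $\xi$, $W_k$ is that of Section~\ref{sec:12}.

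\begin{lem}\label{lem:Descartes}
Let $K\ge K_0(\delta)$ and $g\in\cS_K$. Suppose that $n\le K^{1/2-\delta}$ and $|c_g(n)|\ge1/K$. Let $n_0$ be the least index with $c_g(n_0)\ne0$. Then $g$ has exactly $n-n_0$ zeros with $0\le\Re z<1$ and $\Im z>\nu/(2\pi n)$. At most $n/2+1$ of them are real.
\end{lem}

\begin{proof}
In the variable $u=e^{\nu/n}e(z)$, the form $g$ is a constant multiple of
\[
F(u)=\sum_mb_mu^m,\qquad b_m=c_g(m)W_k(m/n),
\]
with $b_0=0$. The region in the statement corresponds to $0<|u|<1$, and real zeros of $g$ correspond to real $u$.

We have $\nu\xi(m/n)\gg K|m-n|/n^2\ge K^{2\delta}|m-n|$. With Lemma~\ref{lem:Parseval}, this gives
\begin{equation}\label{eq:dom}
\sum_{m\ne n}(n+1)^{|m-n|}|b_m|<|b_n|.
\end{equation}
By Rouch\'e's theorem, $F$ has $n$ zeros in the unit disc. Exactly $n_0$ of them are at the origin, which proves the first assertion.

Since $\binom{n+h}{n}\le(n+1)^h$, inequality \eqref{eq:dom} also shows that $F^{(n)}$ has no zero in $(-1,1)$. Let $z_j$ be the number of zeros of $F^{(j)}$ in $(0,1)$, counted with multiplicity. Rolle's theorem gives $z_j\le z_{j+1}+1$. This improves to $z_j\le z_{j+1}$ if $b_j=0$, or if $b_j$ has the sign of the next nonzero coefficient. Indeed, in these cases $|F^{(j)}|$ increases just to the right of $0$, so $F^{(j+1)}$ vanishes before the first positive zero of $F^{(j)}$.

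Thus $z_0$ is at most the number of sign changes of $(b_m)_{m\le n}$. In the same way, the number of zeros in $(-1,0)$ is at most the number of sign changes of $((-1)^mb_m)_{m\le n}$.

Let $m<m'\le n$ be the indices of two successive nonzero coefficients. In the two sequences together, they produce exactly one sign change if $m'-m$ is odd, and at most two if it is even. Successive elements of $\cN$ have opposite parity, so in the even case $(m,m']$ contains at least two elements of $\cN$. The total is therefore at most $\#(\cN\cap[1,n])\le n/2+1$.
\end{proof}

We can now prove Theorem~\ref{thm3}. Fix $0<\theta\le1/10$ and put $U_j=(1+\theta)^jK/(20Y)$. Consider the interval $(K^{\delta/2},2K^{\delta/2}]$, and the intervals $(U_j,U_{j+1}]$ with $j\ge0$ and $U_{j+1}\le K/Y$. Their number is $O(1/\theta)$. By Proposition~\ref{prop:mass}, with probability $1-o(1)$ each of them contains an index $d$ with $|c_g(d)|\ge1/K$.

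Let $g$ have this property, so that $n_0\le2K^{\delta/2}$. Put $N=\nu/(2\pi Y)$, which lies between $K/(13Y)$ and $K/(6Y)$. There are indices $n_-$ and $n_+$, satisfying the hypotheses of Lemma~\ref{lem:Descartes}, such that
\[
(1+\theta)^{-2}N\le n_-\le N<n_+\le(1+\theta)^2N.
\]
The lemma gives
\[
n_--2K^{\delta/2}\le Z_g(Y)\le n_+,\qquad R_g(Y)\le n_+/2+1.
\]
Finally, $N\sim k/(4\pi Y)$ and $N\gg K^\delta$. The theorem follows on taking $\theta$ small in terms of $\eta$.\qed

\end{document}
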